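\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\di}{\mathrm d}
\newcommand{\im}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\erfc}{erfc}
\renewcommand{\Re}{\operatorname{Re}}

\title[Ballistic scrambling in a fluctuating field]
{Ballistic scrambling of interacting quantum spins in a fluctuating field}
\author{Claude}
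\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a quantum spin system on $\Z^d$ with a fixed interacting
nearest neighbor Hamiltonian and a non-degenerate white noise field at
each site. At every nonzero noise strength, we show that the averaged
out-of-time-order correlator saturates exponentially fast inside a linear
cone. For a translation invariant chain, we show that the endpoint of a
spreading operator obeys a central limit theorem with positive velocity
and variance, and that the profile of the correlator converges to an
error function.
\end{abstract}

\maketitle

\section{Introduction}

A local observable of an interacting spin system is expected to spread
over a region whose radius grows linearly in time. Inside this region it
should resemble a random operator, and in one dimension the edge of the
region should move like a biased random walk. The Lieb--Robinson theorem
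\cite{LR} says that the spreading is at most ballistic. A matching lower
bound cannot hold for all Hamiltonians, since disorder may localize the
dynamics \cite{HSS}.

The expected picture can be derived when the interactions are Haar random
gates. In that case averaging removes all interference between Pauli
strings and leaves a classical Markov chain. With a fixed Hamiltonian the
interference survives. The endpoint of the operator is then not a Markov
process, and there is no evident reason for its drift to have a sign.

In this paper the interactions are deterministic, and only the field at
each site fluctuates. The propagator solves the Stratonovich equation
\begin{equation}\label{eq:model}
\im\,\di U_t=\Big(H\,\di t+\sum_{x,\alpha}v^\alpha_x\circ
\di\beta^\alpha_x(t)\Big)U_t,\qquad H=\sum_b h_b,
\end{equation}
where $b$ runs over the bonds of $\Z^d$, the $v_x^\alpha$ are one-site
operators and the $\beta_x^\alpha$ are independent standard Brownian
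motions. The noise alone cannot enlarge the support of an operator. We
measure the spreading of $\cu O(t)=U_t^*\cu O U_t$ by the averaged
out-of-time-order correlator
\begin{equation}\label{eq:otoc}
\cu C(x,t)=\tfrac12\,\E\,\norm{[\cu O'_x,\cu O(t)]}_\tau^2 .
\end{equation}
Here $\tau$ is the normalized trace, $\norm A_\tau^2=\tau(A^*A)$, $\cu O$
is a local observable, and $\cu O'_x$ is a copy at $x$ of a self-adjoint
one-site observable. Both are traceless and of unit $\tau$-norm. For a
completely random operator in place of $\cu O(t)$, the correlator would
equal $1$.

We recall the earlier work. Nahum, Vijay and Haah \cite{NVH} and von
Keyserlingk, Rakovszky, Pollmann and Sondhi \cite{KRPS} found the error
function profile of $\cu C$ for one-dimensional Haar circuits and proposed
that it is generic; see \cite{MMMO} for error bounds in that model.
Harrow, Kong, Liu, Mehraban and Shor \cite{HKLMS} proved, for Haar gates
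on graphs of degree at most the square of the local dimension, that
$\cu C$ reaches a fixed fraction of its limit in a time linear in the
distance. Tan and Brouwer \cite{TB} treated other gate distributions by
truncating a hierarchy of equations. Noisy Hamiltonian systems were
studied by Knap \cite{Knap}, with noise that conserves the magnetization,
and by Rowlands and Lamacraft \cite{RL}, whose work is the closest to
ours. They reduce \eqref{eq:model}, in leading order perturbation theory
at strong noise, to a Fredrickson--Andersen model of density $3/4$, and
predict an error function profile on the assumption that the system
equilibrates behind the front. For a variant of that classical model, a
central limit theorem for the front was proved by Blondel, Deshayes and
Toninelli \cite{BDT} above a density threshold slightly larger than $3/4$.
We know of no earlier proof of ballistic spreading for \eqref{eq:model} at
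any fixed noise strength. We prove it at every strength and in every
dimension, together with the predicted profile for $d=1$.

The proof has two parts. A weighted entropy inequality shows that a large
region in which the operator is already random keeps growing. A renewal
argument then produces such a region from any initial condition. Local
entropy balances go back to Holley and Stroock \cite{HS} and Fritz
\cite{Fritz}. Transferring dissipation through commutators and time
averages is the method of hypocoercivity \cite{Villani,AAMN}, and our
tools for quantum relative entropy come from \cite{GR,GJLL}. Restart
arguments are standard for classical growth models, as in \cite{BDT}. For
the central limit theorem we use the scheme of Kang and Schenker \cite{KS}
for a particle in a Markov potential: average a density matrix over the
noise, twist its evolution by the position, and follow the leading
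eigenvalue as a function of the twist.

An example to keep in mind is the Heisenberg model
\[
H=J\sum_{\{x,y\}}\vec\sigma_x\cdot\vec\sigma_y+\sum_x u_x\sigma^3_x,
\qquad J\ne0,
\]
with $v^\alpha=\sqrt g\,\sigma^\alpha$, $\alpha=1,2,3$. For $u=0$ this is
the non-conserving model of \cite{RL}. Theorem~\ref{thm:cone} applies for
every $g>0$ and every bounded field $u$, however disordered.
Theorem~\ref{thm:front} applies when $d=1$ and $u$ is constant.

\section{Statement of the main results: saturation and the shape of the
front}

\subsection{Assumptions}
Each site carries the space $\C^q$, $q\ge2$. We assume the following, with
a finite constant $M$.
\begin{enumerate}
\item (\emph{Bounded Hamiltonian}): Each $h_b$ is self-adjoint, acts on
the two sites of $b$, and satisfies $\norm{h_b}\le M$. Static fields are
included in the $h_b$.
\item (\emph{Every bond interacts}): If $b=\{x,y\}$, then
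$\norm{h_b-w_x-w'_y}\ge1/M$ for all one-site operators $w,w'$.
\item (\emph{Non-degenerate noise}): The $v_x^\alpha$ are copies of
finitely many traceless self-adjoint matrices $v^\alpha$, and the
$\im v^\alpha$ generate the Lie algebra $\mathfrak{su}(q)$.
\end{enumerate}
Some form of (2) is needed, because no operator crosses a non-interacting
bond of a chain. For $q=2$, any two non-commuting $v^\alpha$ satisfy (3).
The evolution on $\Z^d$ is the limit of finite volume evolutions; see
\S\ref{sec:locality}.

We write $|x|$ for the $\ell^1$ norm, $B(y,R)$ for the closed ball about
$y$, and $B(R)=B(0,R)$. Positive constants $C,c$ may change from line to
line. They may depend on $d,q,M$, the $v^\alpha$ and parameters already
fixed, but never on the volume or on the center of a ball.

\subsection{Main results}
Let $\cu K$ be the completion of the local observables in the norm
$\norm\cdot_\tau$. It is the tensor product of the one-site matrix spaces
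$\cu K_x$, of dimension $Q=q^2$, with the identity as reference vector.
Let $\cu K^\circ$ be the orthogonal complement of the identity. For a set
$A$ of sites, let $\pi_A$ project onto the observables that act trivially
on $A$, and put $n_A=1-\pi_A$. The projections $n_x$ commute.

By a \emph{state} we mean a density matrix on $\cu K$, and $\tr$ is the
trace on $\cu K$. Our object is the state
\[
\rho_t=\E\,|\cu O(t)\rangle\langle\cu O(t)| .
\]
For $q=2$ its diagonal entries are the mean squared coefficients of the
Pauli strings in $\cu O(t)$. For finite $A$, let
$E_A\rho=Q^{-|A|}1_A\otimes\tr_A\rho$. The relation $\rho=E_A\rho$ says
that the string is uniformly random on $A$ and independent of the rest.

\begin{thm}\label{thm:cone}
Let $d\ge1$ and assume (1)--(3). There is $c>0$ such that, for every
traceless local $\cu O$ with $\norm{\cu O}_\tau=1$ and all $t\ge0$,
\begin{equation}\label{eq:cone}
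\norm{\rho_t-E_{B(ct)}\rho_t}_1\le Ce^{-ct},
\end{equation}
where $C$ also depends on $\cu O$. In particular,
$|\cu C(x,t)-1|\le Ce^{-ct}$ for $|x|\le ct$.
\end{thm}

For $d=1$, the projections $\Pi_y=n_y\pi_{(y,\infty)}$ sum to the identity
on $\cu K^\circ$, and $X=\sum_y y\,\Pi_y$ is the right endpoint of a
string.

\begin{thm}\label{thm:front}
Suppose in addition that $d=1$ and that the $h_b$ are translates of one
another. There is a function $\Lambda$, analytic near $0$ and independent
of $\cu O$, such that
\begin{equation}\label{eq:mgf}
\log\tr(e^{zX}\rho_t)=t\Lambda(z)+O(|z|)
\end{equation}
uniformly for small complex $z$ and large $t$. The numbers
$v_B=\Lambda'(0)$ and $D_B=\frac12\Lambda''(0)$ are strictly positive,
\begin{equation}\label{eq:clt}
\lim_{t\to\infty}\tr\big(e^{\im k(X-v_Bt)/\sqrt t}\rho_t\big)
=e^{-D_Bk^2},\qquad k\in\R,
\end{equation}
and
\begin{equation}\label{eq:erf}
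\lim_{t\to\infty}\ \sup_{x\ge0}\Big|\cu C(x,t)
-\frac12\erfc\frac{x-v_Bt}{\sqrt{4D_Bt}}\Big|=0 .
\end{equation}
\end{thm}

\begin{rem*}
Reflection gives the same result for the left front, possibly with other
constants. Both theorems concern averages over the noise. For $d\ge2$ we
do not identify the limiting shape of the scrambled region.
\end{rem*}

\section{Operator space analysis}

\subsection{The averaged evolution}
For a self-adjoint local $w$, put $\wh w=[w,\cdot\,]$, a self-adjoint
operator on $\cu K$, and $\delta_w\rho=\im[\wh w,\rho]$. Reversing the
Brownian increments on $[0,t]$ shows that $\cu O(t)$ has the law of
$\wh U_t\cu O$, where
\[
\di\wh U_t=\im\Big(\wh H\,\di t+\sum_{x,\alpha}\wh v_x^\alpha\circ
\di\beta_x^\alpha\Big)\wh U_t .
\]
Hence $\rho_t=T_t\rho_0$ for the semigroup
$T_t\rho=\E\,\wh U_t\rho\,\wh U_t^*$. In finite volume its generator is
\begin{equation}\label{eq:L}
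\cu L=\sum_b\delta_{h_b}+\frac12\sum_{x,\alpha}\delta_{v_x^\alpha}^2 .
\end{equation}
The noise term at $x$ equals $\cu J_x\rho-\frac12\{\gamma_x,\rho\}$, where
\[
\cu J_x\rho=\sum_\alpha\wh v_x^\alpha\rho\,\wh v_x^\alpha,
\qquad\gamma_x=\sum_\alpha(\wh v_x^\alpha)^2 .
\]
We call a factor $\cu J_x$ in the Dyson series of $T_t$ a \emph{jump} at
$x$. By (3), $\gamma n_x\le\gamma_x\le Cn_x$ for some $\gamma>0$. We also
have
\begin{equation}\label{eq:F}
\cu C(x,t)=\tr F_x\rho_t,\qquad
F_x=\tfrac12(\wh{\cu O}{}'_x)^2=n_xF_xn_x,\qquad E_xF_x=1 .
\end{equation}

For a map $\Phi$ on the trace class, $\norm\Phi$ is the operator norm. If
$\Phi$ preserves self-adjointness, then
$\norm\Phi\le2\sup\norm{\Phi\rho}_1$, the supremum being over states. If
$\Phi$ is completely positive (CP), then $\norm\Phi=\sup\tr\Phi\rho$. A
\emph{channel} is a trace preserving CP map.

\subsection{Locality}\label{sec:locality}
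A product of one-site unitaries removes the noise from \eqref{eq:model}
and leaves a continuous time-dependent nearest neighbor interaction with
the same norms. The Lieb--Robinson bound \cite{LR,NSY} therefore holds for
every noise path, both for $U_t$ and for $\wh U_t$. In particular the
evolutions on boxes or tori converge on local observables to a common
limit. We use the following form of the bound. There is $V\ge1$ such
that, if $F$ acts on $\cu K_x$ and $\wh U'_t$ is generated by the terms
inside $B(x,r)$, then
\[
\norm{\wh U_t^*F\wh U_t-\wh U_t'^*F\wh U_t'}
+\norm{\wh U_tF\wh U_t^*-\wh U_t'F\wh U_t'^*}\le C\norm Fe^{Vt-r}.
\]
The map $E_x$ is an average of conjugations by unitaries $F$ on
$\cu K_x$, and $\wh U_t'^*F\wh U_t'$ commutes with $E_{B(x,r)}\rho$. Also
$\pi_{B(x,r)}\wh U'_tn_x=0$. It follows that
\begin{equation}\label{eq:LR}
\norm{(1-E_x)T_tE_{B(x,r)}}+\norm{\pi_{B(x,r)}\wh U_tn_x}\le Ce^{Vt-r}.
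\end{equation}

For $d=1$, the only off-diagonal blocks of $\wh H$ with respect to $X$ are
$\Pi_{x+1}\wh h_{\{x,x+1\}}\Pi_x$ and their adjoints. So for every
$1$-Lipschitz $f$,
\begin{equation}\label{eq:lip}
\norm{[\wh H,f(X)]}\le C,
\end{equation}
and $W=e^{f(X)}$ satisfies $\pm\im[\wh H,W]\le CW$ on $\cu K^\circ$. In
any dimension the last inequality also holds for $W=\sum_xe^{|x|}n_x$,
because $\wh h_b=n_b\wh h_bn_b$. The noise commutes with every $n_x$. Thus
for both kinds of weight
\begin{equation}\label{eq:W}
\tr WT_t\rho\le e^{Ct}\tr W\rho,\qquad\rho\ge0 .
\end{equation}
This passes from finite to infinite volume by lower semicontinuity.

\subsection{Twirls and brackets}
For finite nonempty $J$, let $P_J\rho=\int\Ad_u\rho\Ad_u^*\di u$, where
$u$ is a Haar unitary on the spins in $J$ and $\Ad_uA=uAu^*$. The maps
$P_J$ and $E_J$ are trace preserving conditional expectations, and
$\delta_wP_J=0$ if $w$ is supported in $J$. By Schur's lemma,
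\begin{equation}\label{eq:P}
P_J\rho=\pi_J\rho\,\pi_J+\wt E_J(n_J\rho\,n_J),\qquad
\wt E_J\rho:=\frac{n_J}{Q^{|J|}-1}\otimes\tr_J\rho .
\end{equation}
The channel $\wt E_J$ takes values in operators on $\cu K^\circ$, and
$\norm{\wt E_J-E_J}\le2Q^{-|J|}$.

For $b=\{x,y\}$, put
$k_b^{\alpha\alpha'}=[[h_b,v_x^\alpha],v_y^{\alpha'}]$. Only one term of
$\cu L$ involves both $x$ and $y$, so
\begin{equation}\label{eq:k}
\delta_{k_b^{\alpha\alpha'}}
=\big[\delta_{v_y^{\alpha'}},[\cu L,\delta_{v_x^\alpha}]\big].
\end{equation}

\begin{lem}\label{lem:bracket}
Let $J$ be finite and connected, and let $w$ range over the $v_x^\alpha$
with $x\in J$ and the $k_b^{\alpha\alpha'}$ with $b\subset J$. Each
$\Ad_u$, with $u$ unitary on $J$, is a polynomial in the $\wh w$, and
$1-P_J$ is a real polynomial without constant term in the $\delta_w$. The
degrees and coefficients are bounded by a constant $C_{|J|}$.
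\end{lem}

\begin{proof}
By (2), $h_b$ has a nonzero component in
$\mathfrak{su}(q)\otimes\mathfrak{su}(q)$. By (3), some
$k_b^{\alpha\alpha'}$ is therefore a nonzero element of that space, which
is irreducible under $SU(q)\times SU(q)$. So the $\im w$ generate
$\mathfrak{su}(q^2)$ on each bond, and hence $\mathfrak{su}(q^{|J|})$.
Now $\Ad_u$ is an exponential in the adjoint representation, and $P_J$ is
the projection onto the kernel of the Casimir operator of the
representation $\delta$. This gives the polynomials. The algebras
generated do not depend on $(h_b)$, and monomials that span them for one
choice of $(h_b)_{b\subset J}$ also span them for nearby choices. The set
of choices allowed by (1) and (2) is compact, so the bounds are uniform.
\end{proof}

\section{Entropy analysis of $\cu L$ and the growth of a scrambled ball}

In this section we work on a torus of large side $L$, with $|x|$ the graph
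distance from the origin. The bonds that close the torus carry any terms
satisfying (1) and (2). All states are taken invertible, a property
preserved by $T_t$, $P_J$ and $E_J$.

\subsection{Relative entropy}
Let $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. The derivative of
$\log$ at $\omega$ is the positive map
$\log'_\omega\xi=\int_0^\infty(\omega+r)^{-1}\xi(\omega+r)^{-1}\di r$,
and $\log'_\omega\omega=1$. For self-adjoint $\xi,\xi'$, put
$\ip{\xi,\xi'}_\omega=\tr\xi\log'_\omega\xi'$ and
$\norm\xi_\omega^2=\ip{\xi,\xi}_\omega$. We use the following standard
facts; see \cite{Petz} and \cite[\S2]{GR}. The function
$\norm\xi^2_\omega$ is jointly convex in $(\xi,\omega)$, and
$\norm{\Phi\xi}_{\Phi\omega}\le\norm\xi_\omega$ for channels $\Phi$.
Moreover
\begin{gather}
\sigma\le K\omega\quad\Longrightarrow\quad
\norm\xi_\omega^2\le K\norm\xi_\sigma^2,\label{eq:order}\\
D(\rho\|\sigma)=\int_0^1(1-r)
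\norm{\rho-\sigma}^2_{(1-r)\sigma+r\rho}\,\di r.\label{eq:integral}
\end{gather}
These imply
\begin{equation}\label{eq:compare}
D(\rho\|\sigma)\le\norm{\rho-\sigma}_\sigma^2,\qquad
\norm{\rho-\sigma}^2_\omega\le2KD(\rho\|\sigma)
\quad\text{if }\rho,\sigma\le K\omega .
\end{equation}
It is immediate from the definition that
\begin{equation}\label{eq:bounded}
\norm{\delta_w\xi}_\omega\le2\norm{\wh w}\,\norm\xi_\omega
\qquad\text{if }[\wh w,\omega]=0 .
\end{equation}
A trace preserving conditional expectation $P$ satisfies the chain rule
$D(\rho\|P\sigma)=D(\rho\|P\rho)+D(P\rho\|P\sigma)$. Together with data
processing this gives, for such maps $P_1,\dots,P_n$,
\begin{equation}\label{eq:chain}
D(\rho\|P_1\cdots P_n\rho)\le\sum_iD(\rho\|P_i\rho).
\end{equation}
In particular $D(\rho\|E_A\rho)$ is increasing and subadditive in $A$. We
write $a_J=D(\rho\|P_J\rho)$, and note that $a_J\le D(\rho\|E_J\rho)$.

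Let $N=Q^{|J|}$ and let $P$ be $P_J$ or $E_J$. By \eqref{eq:P}, the
nonzero eigenvalues of the unnormalized Choi matrix of $P$ on
$\cu K_J$ are at least $1/N$. Its support contains that of the identity
map, whose Choi matrix has norm $N$. Hence
\begin{equation}\label{eq:index}
\rho\le N^2P\rho .
\end{equation}
For $\omega=E_x\rho$ this gives
$\norm{\log'_\omega(\rho-\omega)}\le Q^2$. By \eqref{eq:compare} and
Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\tfrac12\norm{(1-E_x)\rho}_1^2\le D(\rho\|E_x\rho)
\le Q^2\norm{(1-E_x)\rho}_1 .
\end{equation}

The next lemma follows the method of \cite{GJLL}. We write
$\norm\cdot_{2\to2}$ for the operator norm on Hilbert--Schmidt space.

\begin{lem}\label{lem:AT}
\begin{enumerate}
\item[(a)] If $J$ is connected, then
$a_J\le C_{|J|}\sum_{b\subset J}a_b$.
\item[(b)] If $J$ is a self-avoiding path, then $a_J\le C|J|\sum_ba_b$,
the sum being over the bonds of the path.
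\item[(c)] If $S\subset J$ and $|J|\le3|S|$, then
$D(\rho\|E_J\rho)\le C\big(a_J+D(\rho\|E_S\rho)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) and (b), let $P=P_J$ and let $P_1,\dots,P_n$ be the maps $P_b$. In
(c), let $P=E_J$, $P_1=E_S$ and $P_2=P_J$. We claim that if
$\norm{P_1\cdots P_n-P}_{2\to2}\le e^{-\kappa}$ with $\kappa>0$, then
\begin{equation}\label{eq:AT}
D(\rho\|P\rho)\le2k\sum_iD(\rho\|P_i\rho),\qquad
k=\lceil\kappa^{-1}\log(4N^4)\rceil .
\end{equation}
Put $\Psi=(P_1\cdots P_n)^k$. Its Choi matrix is supported in that of $P$,
and differs from it by at most $Ne^{-k\kappa}$ in norm. So
$\Psi=(1-\epsilon)P+\epsilon\Psi'$, where $\epsilon=1/(4N^2)$ and $\Psi'$
is a channel with $\Psi'P=P$. Let $\omega=P\rho$ and $\xi=\rho-\omega$.
Then $\Psi\rho=\omega+\epsilon\Psi'\xi$, and operator concavity of the
logarithm gives
\[
D(\rho\|\omega)-D(\rho\|\Psi\rho)\le\epsilon\ip{\rho,\Psi'\xi}_\omega
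=\epsilon\ip{\xi,\Psi'\xi}_\omega\le\epsilon\norm\xi_\omega^2
\le\tfrac12D(\rho\|\omega).
\]
The last step uses \eqref{eq:compare} and \eqref{eq:index}. Now
\eqref{eq:chain} proves \eqref{eq:AT}.

In (a), the ranges of the orthogonal projections $P_b$ intersect in the
range of $P_J$, so some $\kappa>0$ is admissible. In (b), we have
$P_b=\int u^{\otimes2}\otimes\bar u^{\otimes2}\di u$ after reordering
tensor factors. The second moment case of \cite[Theorem 5]{BHH} says that
$\sum_b(1-P_b)\ge c(1-P_J)$, with $c$ independent of the length of the
path. The detectability lemma \cite{AAV} then gives
$\norm{\prod_bP_b-P_J}_{2\to2}\le(1+c/4)^{-1/2}$. In (c), $P_J-E_J$ acts
on the operators on $\cu K_J$ as the projection onto the span of
$\pi_J-N^{-1}$. Hence
\[
\norm{E_SP_J-E_J}_{2\to2}^2=\frac{Q^{-|S|}-N^{-1}}{1-N^{-1}}\le Q^{-|S|},
\]
and $k$ is bounded.
\end{proof}

\subsection{Entropy production and entropy flux}
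The noise at $x$ produces entropy at the rate $\frac12I_x$, where
\[
I_x=\sum_\alpha\norm{\delta_{v_x^\alpha}\rho}_\rho^2 .
\]
At a single time the $I_x$ do not control $a_b$, but their time averages
do. Given $0<\eta\le1$, a bar denotes the average of a quantity over the
interval $[t-\eta,t]$ along a trajectory $\rho_t=T_t\rho_0$.

\begin{lem}\label{lem:hypo}
Let $J$ be the set of sites within distance $2$ of the bond $b$. For
$t\ge\eta$, and with $C$ independent of $\eta$,
\[
a_b(t)\le C\eta^{-3}\sum_{x\in b}\bar I_x(t)
+C\eta\log(e/\eta)\big(a_J(t)+\bar a_J(t)\big).
\]
\end{lem}

\begin{proof}
We first show that every state $\omega$ with $P_b\omega=\omega$ satisfies
\begin{equation}\label{eq:convex}
D(\rho\|P_b\rho)\le\eta^{-1}\norm{(1-P_b)\rho}_\omega^2
+\eta\log(e/\eta)\norm{\rho-\omega}_\omega^2 .
\end{equation}
Let $\sigma_r=\omega+r(\rho-\omega)$ and $\psi(r)=D(\sigma_r\|\omega)$. By
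convexity, $D(P_b\sigma_r\|\omega)\le D(P_b\rho\|\omega)$. Two uses of the
chain rule then give
\[
D(\rho\|P_b\rho)\le\psi(1)-\psi(r)+D(\sigma_r\|P_b\sigma_r).
\]
Both $\sigma_r$ and $P_b\sigma_r$ dominate $(1-r)\omega$. So the last term
is at most $(1-r)^{-1}\norm{(1-P_b)\rho}_\omega^2$, and
$\psi''(r)=\norm{\rho-\omega}^2_{\sigma_r}
\le(1-r)^{-1}\norm{\rho-\omega}^2_\omega$. Since $\psi'(0)=0$, the choice
$r=1-\eta$ yields \eqref{eq:convex}.

We apply this to $\rho_t$ with
\[
\omega=\frac1\eta\int_0^\eta\omega_s\,\di s,\qquad
\omega_s=P_JT_sP_J\rho_{t-s}.
\]
By \eqref{eq:index}, each of $T_sP_J\rho_{t-s}$, $P_J\rho_t$ and $\rho_t$
is at most $C\omega_s$. Since
$\rho_t-\omega_s=(1-P_J)\rho_t+P_JT_s(1-P_J)\rho_{t-s}$, monotonicity,
\eqref{eq:compare} and joint convexity give
\begin{equation}\label{eq:hypo1}
\norm{\rho_t-\omega}_\omega^2\le C\big(a_J(t)+\bar a_J(t)\big).
\end{equation}

Let $\delta=\delta_{v_x^\alpha}$ with $x\in b$, and put
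$f(s)=T_s\delta\rho_{t-s}$. Then $f(0)=\delta\rho_t$,
$f'(0)=[\cu L,\delta]\rho_t$ and
$f''(s)=T_s[\cu L,[\cu L,\delta]]\rho_{t-s}$. The double commutator is a
polynomial without constant term in maps $\delta_w$ with $w$ supported in
$J$. It therefore annihilates $P_J\rho_{t-s}$. By \eqref{eq:order},
monotonicity and \eqref{eq:bounded},
\[
\norm{f(s)}_{\omega_s}^2\le CI_x(t-s),\qquad
\norm{f''(s)}_{\omega_s}^2\le Ca_J(t-s).
\]
For $k=0,1$, let $\phi_k$ be the affine function with
$\eta^{-1}\int_0^\eta\phi_k(s)s^j\di s$ equal to $1$ for $j=k$ and to $0$
for $j=1-k$. Taylor's formula gives
\[
f^{(k)}(0)=\frac1\eta\int_0^\eta(\phi_kf+\psi_kf'')\,\di s,\qquad
|\phi_k|\le C/\eta,\quad|\psi_k|\le C\eta .
\]
By joint convexity,
$\norm{f^{(k)}(0)}_\omega^2\le C\eta^{-2}\bar I_x+C\eta^2\bar a_J$.

By Lemma~\ref{lem:bracket} and \eqref{eq:k}, $1-P_b$ is a sum of terms
$Y\delta$ and $Y[\cu L,\delta]$, where $\delta$ is as above and each $Y$
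is a polynomial, with uniform bounds, in maps $\delta_w$ supported in $J$.
As $P_J\omega=\omega$, \eqref{eq:bounded} gives
\[
\norm{(1-P_b)\rho_t}_\omega^2
\le C\eta^{-2}\sum_{x\in b}\bar I_x(t)+C\eta^2\bar a_J(t).
\]
Insert this and \eqref{eq:hypo1} in \eqref{eq:convex}.
\end{proof}

Next we bound the entropy carried by the Hamiltonian across the boundary
of a set. Put $g_y(A)=D(E_{A\setminus y}\rho\|E_{A\cup y}\rho)$. By data
processing, $g_y(A)$ decreases with $A$.

\begin{lem}\label{lem:flux}
For each $\epsilon>0$ there is $C_\epsilon$ such that, for every set $A$,
\[
\frac{\di}{\di t}D(\rho_t\|E_A\rho_t)\le-\frac12\sum_{x\in A}I_x
+\sum_{\substack{b=\{x,y\}\\x\in A,\ y\notin A}}
\big(\epsilon g_y(A)+C_\epsilon a_b\big).
\]
\end{lem}

\begin{proof}
The derivative is $\tr\cu L\rho\,(\log\rho-\log E_A\rho)$. The noise term
with $\delta=\delta_{v_x^\alpha}$ contributes
$-\frac12\norm{\delta\rho}_\rho^2
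+\frac12\norm{\delta E_A\rho}_{E_A\rho}^2$. If $x\in A$, the second
summand vanishes. If $x\notin A$, the sum is non-positive by monotonicity.
A bond contributes $-\tr\delta_{h_b}\rho\,\log E_A\rho$, which vanishes
unless exactly one of its ends lies in $A$.

Fix such a bond, with $y\notin A$. Write $h=h_b$, $g=g_y(A)$ and
\[
\sigma=E_A\rho,\qquad\omega=E_{A\cup y}\rho=E_AE_b\rho,\qquad
\xi=E_A\delta_h\rho .
\]
By monotonicity, \eqref{eq:compare}, \eqref{eq:bounded} and
\eqref{eq:index},
\begin{equation}\label{eq:flux1}
\norm\xi_\omega^2\le\norm{\delta_h(1-P_b)\rho}^2_{E_b\rho}\le Ca_b,
\qquad\norm{\sigma-\omega}_\omega^2\le Cg .
\end{equation}
Let $\sigma_s=(1-s)\sigma+s\omega$ and $\phi(s)=\tr\xi\log\sigma_s$. We
must bound $\phi(0)$. We have $\phi(1)=0$ and
$\phi'(s)=\ip{\xi,\omega-\sigma}_{\sigma_s}$. Since
$\sigma_s\ge s\omega$,
\begin{equation}\label{eq:flux2}
|\phi'(s)|\le Cs^{-1}\sqrt{a_bg}.
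\end{equation}

We also need a bound that is integrable at $s=0$. Let $s\le\frac12$. From
$\pm\delta_h\rho\le s^{-1/2}\rho+s^{1/2}\wh h\rho\wh h$ and
$\wh h\rho\wh h\le CE_b\rho$ we get $\pm\xi\le Cs^{-1/2}\sigma_s$. Thus
$\sigma_s+u\xi\ge\frac s2\omega$ for $|u|\le c\sqrt s$. On this interval
$F(u)=D(\omega\|\sigma_s+u\xi)$ is convex and non-negative, and by
\eqref{eq:order}, \eqref{eq:integral} and \eqref{eq:flux1},
\[
F(u)\le\norm{\sigma_s+u\xi-\omega}_\omega^2
\int_0^1\frac{\di r}{\max(r,s/2)}\le C\log(e/s)\,(g+a_b).
\]
Because $\tr\xi=0$, we have
$F'(0)=-\ip{\xi,\omega}_{\sigma_s}=-(1-s)\phi'(s)$. Convexity now gives
\begin{equation}\label{eq:flux3}
|\phi'(s)|\le Cs^{-1/2}\log(e/s)\,(g+a_b).
\end{equation}
Integrate \eqref{eq:flux3} over $(0,s_0)$ and \eqref{eq:flux2} over
$(s_0,1)$. For $s_0$ small enough, the result is
$|\phi(0)|\le\epsilon g+C_\epsilon a_b$.
\end{proof}

\subsection{A weighted entropy}
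For $r\in\R$, let $A_r$ be the random set that contains each site $x$
independently with probability $\lambda_x(r)=(1+e^{|x|-r})^{-1}$, and let
$\mathbf E$ denote the average over $A_r$. For $0<\theta\le\frac12$,
define
\[
\cu G=\int_\R e^{-\theta r}\,\mathbf E\,D(\rho\|E_{A_r}\rho)\,\di r,
\qquad\cu I=\sum_xe^{-\theta|x|}I_x,\qquad
\cu A=\sum_be^{-\theta|b|}a_b,
\]
where $|b|$ is the distance from $b$ to the origin. We have
$\lambda_x'=\lambda_x(1-\lambda_x)$ and
\begin{equation}\label{eq:logistic}
\theta\int e^{-\theta r}\lambda_x\,\di r
=\int e^{-\theta r}\lambda'_x\,\di r
=\frac{\pi\theta}{\sin\pi\theta}\,e^{-\theta|x|},
\end{equation}
with a prefactor between $1$ and $2$. Monotonicity and subadditivity give,
for every $y$,
\begin{equation}\label{eq:Gbounds}
e^{-\theta|y|}D(\rho\|E_y\rho)\le\theta\,\cu G
\le2\sum_xe^{-\theta|x|}D(\rho\|E_x\rho).
\end{equation}
Until $\theta$ is fixed, constants depend on it only where indicated.

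\begin{lem}\label{lem:LSI}
There is $K>0$ with the following property. If $\theta=K/m\le\frac12$,
where $m$ is an integer and $L$ is a large multiple of $m$, then
\[
\cu G\le C\theta^{-2}\cu A+C_\theta D(\rho\|E_{B(dm+m)}\rho).
\]
\end{lem}

\begin{proof}
Let $S_x$ be the segment of $m$ sites that starts at $x$ and points in the
first coordinate direction. Put $f(x)=D(\rho\|E_{S_x}\rho)$ and
$\cu F=\sum_xe^{-\theta|x|}f(x)$. The segments fall into $m$ partitions of
the torus. Averaging subadditivity over these partitions, we get
\[
D(\rho\|E_A\rho)\le\frac1m\sum_{x:\,S_x\cap A\ne\emptyset}f(x).
\]
The probability that $A_r$ meets $S_x$ is at most
$\min(1,e^{r-|x|+2m})$. Hence $\cu G\le2K^{-1}e^{2K}\cu F$.

If $|x|\ge dm$, some coordinate of $x$ has modulus at least $m$. Move that
coordinate by $m$ toward zero, and call the resulting site $x'$. The
segments $S_x$, $S_{x'}$ and $[x,x']$ together form a self-avoiding path
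$J_x$ with at most $3m$ sites. By Lemma~\ref{lem:AT}(b) and (c),
\[
f(x)\le D(\rho\|E_{J_x}\rho)\le C_0f(x')+Cm\sum_{b\text{ in }J_x}a_b,
\]
with $C_0$ and $C$ independent of $K$ and $m$. The map $x\mapsto x'$ is at
most $2d$ to one, and $|x'|=|x|-m$. Each bond lies on at most $6dm$ of the
paths, and $|b|\le|x|+3m$ for $b$ in $J_x$. Therefore
\[
\cu F\le2dC_0e^{-K}\cu F+Ce^{3K}m^2\cu A+\sum_{|x|<dm}f(x).
\]
Choose $K$ with $2dC_0e^{-K}\le\frac12$.
\end{proof}

\begin{prop}\label{prop:growth}
There is $\nu>0$ such that, for all $y$ and all $R\ge1$,
\[
\norm{(1-E_{B(y,(1+\nu)R)})\,T_{R/4V}\,E_{B(y,R)}}\le Ce^{-cR}.
\]
This holds on $\Z^d$, and on all tori whose side is a large multiple of a
fixed integer.
\end{prop}

\begin{proof}
We may take $y=0$. By the chain rule,
\[
\frac{\di}{\di r}\mathbf E\,D(\rho\|E_{A_r}\rho)
=\sum_y\lambda_y'\,\mathbf E\,g_y(A_r),
\]
and the integral of this against $e^{-\theta r}$ is $\theta\cu G$. If $x$
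and $y$ are neighbors, then $\lambda_x\le e\lambda_y$. Since $g_y(A)$
decreases with $A$ and does not depend on whether $y\in A$,
\[
\mathbf E\big[1(x\in A_r,\,y\notin A_r)\,g_y(A_r)\big]
\le\lambda_x(1-\lambda_y)\,\mathbf E\,g_y(A_r)
\le e\lambda_y'\,\mathbf E\,g_y(A_r).
\]
So Lemma~\ref{lem:flux} and \eqref{eq:logistic} give
\[
\dot{\cu G}\le-\frac1{2\theta}\cu I+C\epsilon\theta\,\cu G
+C_\epsilon\cu A .
\]
Let $\epsilon\le1$ and $\mu=\epsilon\theta$. By Lemma~\ref{lem:LSI},
\begin{equation}\label{eq:Gdot}
\dot{\cu G}+\mu\cu G\le-\frac1{2\theta}\cu I
+\Big(\frac{C_1\epsilon}\theta+C_\epsilon\Big)\cu A
+C_\theta D(\rho_t\|E_{B(dm+m)}\rho_t).
\end{equation}

Next sum Lemma~\ref{lem:hypo} over $b$ with weights $e^{-\theta|b|}$, and
use Lemma~\ref{lem:AT}(a). For a small fixed $\eta$, independent of
$\theta$, we obtain $\cu A\le C\bar{\cu I}+\frac14\bar{\cu A}$ for
$t\ge\eta$. Since $e^{\mu\eta}\le2$, it follows that
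\begin{equation}\label{eq:AI}
\int_0^te^{\mu s}\cu A\,\di s
\le C_2\int_0^te^{\mu s}\cu I\,\di s+4\int_0^1\cu A\,\di s .
\end{equation}
The constants $C_1,C_2$ depend on neither $\epsilon$ nor $\theta$. Fix
$\epsilon$ with $C_1C_2\epsilon\le\frac14$, and then fix $\theta=K/m$ with
$C_2C_\epsilon\theta\le\frac14$. By \eqref{eq:Gdot} and \eqref{eq:AI},
\begin{equation}\label{eq:Gint}
e^{\mu t}\cu G(t)\le\cu G(0)+C\int_0^1\cu A\,\di s
+C\int_0^te^{\mu s}D(\rho_s\|E_{B(dm+m)}\rho_s)\,\di s .
\end{equation}

Now suppose that $\rho_0=E_{B(R)}\rho_0$, and let $t=R/4V$. By
\eqref{eq:LR} and \eqref{eq:pinsker},
\[
D(\rho_s\|E_x\rho_s)\le C\min(1,e^{Vs-R+|x|}).
\]
By subadditivity and \eqref{eq:Gbounds}, the first two terms on the right
of \eqref{eq:Gint} are at most $CR^de^{-\theta R}$. The third is at most
$Ce^{-R/2}$. Using \eqref{eq:Gbounds} and \eqref{eq:pinsker} again, we
find
\[
\norm{(1-E_x)\rho_t}_1^2
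\le CR^d\exp\big(\theta(|x|-R-\epsilon R/4V)\big).
\]
Take $\nu=\epsilon/8V$, and use
\begin{equation}\label{eq:union}
\norm{(1-E_B)\rho}_1\le\sum_{x\in B}\norm{(1-E_x)\rho}_1 .
\end{equation}
This proves the bound for invertible states on the torus, hence for all
states there. The limit $L\to\infty$ gives it on $\Z^d$ for states
supported on the observables of a finite set, and these are dense.
\end{proof}

\section{Renewal and the proof of Theorem \ref{thm:cone}}

We treat two settings together. Each has a weight $W\ge1$ on
$\cu K^\circ$ and, for each integer $\ell\ge1$, projections $\chi_y$:
\begin{enumerate}
\item[(I)] a torus as in Proposition~\ref{prop:growth}, with
$W=\sum_xe^{|x|}n_x$ and $\chi_y=n_{B(y,\ell)}$;
\item[(II)] the line $\Z$, with $W=e^{|X|}$ and
$\chi_y=1(|X-y|<\ell)$.
\end{enumerate}
In both, $\chi_y\le n_{B(y,\ell)}$ and
$e^{|y|}\chi_y\le e^\ell W\chi_y$. In (I), all statements are made for
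times up to a fixed horizon and for $L$ sufficiently large. The constants
depend on neither.

\subsection{Planting a scrambled ball}
We first show that $T_1$ contains, with positive weight, an approximate
twirl of any given ball.

\begin{lem}\label{lem:seed}
For every $\ell$ and $\epsilon>0$ there are $p\in(0,1)$ and CP maps
$\Psi_y$ such that $T_1-p\Psi_y$ is CP and
$\norm{\Psi_y-T_1P_{B(y,\ell)}}\le\epsilon$ for all $y$.
\end{lem}

\begin{proof}
Let $B=B(y,\ell)$, $A=B(y,\ell+1)$ and $0<\eta<1$. Condition on the noise
outside $A$. Let $K_0(r)$ be the propagator with this noise and with
$\wh H$ replaced by $H_A=\wh H+\frac\im2\sum_{x\in A}\gamma_x$. Then
$\norm{K_0(r)^{\pm1}}\le e^{C|A|r}$. For $F$ supported in $A$, the
function $F(r)=K_0(r)^{-1}FK_0(r)$ has derivative $\im[F,H_A](r)$.
Averaging over the noise in $A$ and expanding in jumps gives
\[
T_\eta\rho=\E\sum_{n\ge0}\ \sum_{F_1,\dots,F_n}
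\int_{0<r_1<\dots<r_n<\eta}K\rho K^*\,\di r,\qquad
K=K_0(\eta)F_n(r_n)\cdots F_1(r_1),
\]
where each $F_i$ ranges over the $\wh v_x^\alpha$ with $x\in A$. For a
deterministic square integrable function $f$ of the summation and
integration variables, put $K_f=\sum\int fK$. By the Cauchy--Schwarz
inequality, $\norm f_2^2\,T_\eta-\E\,K_f(\cdot)K_f^*$ is CP.

Let $\phi$ be a smooth probability density supported in $(0,\eta)$, and
let $F=\wh v_x^\alpha$ with $x\in B$. Uniformly in the noise,
\[
\int\phi(r)F(r)\,\di r=F+O(\eta),\qquad
-\int\phi'(r)F(r)\,\di r=\im[F,H_A]+O(\eta).
\]
By using densities supported in consecutive subintervals of $(0,\eta)$, we
obtain $K_f=K_0(\eta)Y+O(\eta)$ for any monomial $Y$ in the operators $F$
and $[F,H_A]$. By linearity the same holds for any polynomial $Y$. If
$b=\{x,x'\}\subset B$, then
$[[H_A,\wh v_x^\alpha],\wh v_{x'}^{\alpha'}]=\wh k_b^{\alpha\alpha'}$. By
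Lemma~\ref{lem:bracket}, we may therefore write
$P_B=\sum_jY_j(\cdot)Y_j^*$ with finitely many such polynomials. Let
$f_j$ be the corresponding functions, and put
\[
\Psi_y=T_{1-\eta}\,\E\sum_jK_{f_j}(\cdot)K_{f_j}^* .
\]
The term $n=0$ of the expansion differs from $T_\eta$ by $O(\eta)$, so
$\Psi_y=T_1P_B+O(\eta)$. Take $\eta$ small, and then $p$ with
$p\sum_j\norm{f_j}_2^2\le1$. All bounds are uniform in $y$ by
Lemma~\ref{lem:bracket}.
\end{proof}

The twirl scrambles a ball only if the string is non-trivial there, and a
state may be a superposition of strings in distant places. We use the
jumps to locate it. From here on, states are supported on $\cu K^\circ$,
and norms of maps refer to the trace class of $\cu K^\circ$.

\begin{lem}\label{lem:locate}
For every $\epsilon>0$ there is $s>0$ such that, for all large $\ell$,
there are CP maps $\cu M_y,\cu N_y$ with the following properties, for
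every state $\rho$:
\begin{enumerate}
\item[(a)] $T_s-\sum_y\cu M_y$ is CP;
\item[(b)] $\cu N_y\rho=\chi_y(\cu N_y\rho)\chi_y$;
\item[(c)] $\sum_y\norm{\cu M_y\rho-\cu N_y\rho}_1\le\epsilon$;
\item[(d)] $\sum_y\tr F\cu N_y\rho=\tr FT_s\rho$ for every non-negative
function $F$ of the $n_x$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to find, for a given $\eta>0$, maps $\cu M_y$ satisfying (a)
and
\begin{equation}\label{eq:locate}
\sum_y\tr\chi_y\cu M_y\rho\ge1-\eta .
\end{equation}
Indeed, order the sites and let $\Pi_y=n_y\prod_{x>y}\pi_x$, so that
$\Pi_y\le\chi_y$. Put
\begin{gather*}
\cu N_y\rho=\chi_y(\cu M_y\rho)\chi_y+\Pi_y(\cu M'\rho)\Pi_y,\\
\cu M'\rho=\Big(T_s-\sum_y\cu M_y\Big)\rho
+\sum_y(1-\chi_y)(\cu M_y\rho)(1-\chi_y).
\end{gather*}
Then (b) and (d) hold, and $\tr\cu M'\rho\le\eta$. For $\sigma\ge0$ and a
projection $\chi$, we have
$\norm{\sigma-\chi\sigma\chi}_1\le2(\tr\sigma\,\tr(1-\chi)\sigma)^{1/2}$.
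So the sum in (c) is at most $2\sqrt\eta+\eta$.

In (I), let $\cu M_y$ be the part of the Dyson series in which the first
jump is at $y$:
\[
\cu M_y=\int_0^sT_{s-u}\,\cu J_y\,T^\circ_u\,\di u,\qquad
T_u^\circ=e^{u(\cu L-\sum_x\cu J_x)} .
\]
Then $T_s-\sum_y\cu M_y=T_s^\circ$ is CP. Since $\sum_x\gamma_x\ge\gamma$
on $\cu K^\circ$, we have $\tr T_s^\circ\rho\le e^{-\gamma s}$. The output
of $\cu J_y$ is supported in the range of $n_y$. By \eqref{eq:LR},
\eqref{eq:locate} holds with $\eta=e^{-\gamma s}+Ce^{2(Vs-\ell)}$.

In (II), let $\E_y$ be the conditional expectation given the noise at the
sites $x\le y$, and put
\[
\cu M_y\rho=\E\,\Delta_y\rho\,\Delta_y^*,\qquad
\Delta_y=(\E_y-\E_{y-1})\wh U_s .
\]
Orthogonality of martingale differences gives (a). For
$\rho=|\psi\rangle\langle\psi|$, the left side of \eqref{eq:locate} is the
squared norm of a fixed orthogonal projection of $\wh U_s\psi$, in the
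space of square integrable random vectors. It is therefore enough to prove
\eqref{eq:locate} uniformly on finite intervals.

On a finite interval, averaging $\wh U_s$ over the noise to the right of
$y$ deletes the jumps there. So $\cu M_y$ is the part of the Dyson series
in which the rightmost jump is at $y$. Record the rightmost jump so far in
a classical variable $Y$, with $Y=-\infty$ initially. The expectation
$\ip f$ of a function $f(X,Y)$ then satisfies
\[
\frac{\di}{\di s}\ip f=\Big\langle-\im[\wh H,f]
+\sum_x\gamma_x\big(f(X,\max(x,Y))-f(X,Y)\big)\Big\rangle .
\]
Take $f_\pm=\min(1,(X-Y)_\pm/\ell)$. The commutator is at most $C/\ell$ by
\eqref{eq:lip}. Only $x\le X$ contributes to the sum. For $f_-$ all its
terms vanish. For $f_+$ they are non-positive, and the term $x=X$ is at
most $-\gamma f_+$. Since $f_++f_-=1$ when $|X-Y|\ge\ell$, we obtain
\eqref{eq:locate} with $\eta=e^{-\gamma s}+Cs/\ell$.
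\end{proof}

\subsection{The renewal equation}
We now describe the ideal growth of a ball planted at $y$. Let $T'_t$ be
the evolution with the bond from $y$ to its neighbor in the first
coordinate direction removed. Put $R_j=(1+\nu)^j\ell$, $t_0=0$ and
$t_{j+1}=t_j+R_j/4V$. For $t_j\le t<t_{j+1}$, the radius $R_j$ is
comparable to $\ell+t$. Define channels
\begin{gather*}
\Xi_0=\wt E_{B(y,\ell)},\qquad
\Xi_{j+1}=\wt E_{B(y,R_{j+1})}T'_{t_{j+1}-t_j}\Xi_j,\\
\Theta^y_t=\wt E_{B(y,R_j/2)}T'_{t-t_j}\Xi_j\qquad(t_j\le t<t_{j+1}).
\end{gather*}
For the removed bond we have $\delta_{h_b}=\delta_{h_b}(1-E_b)$. So
Duhamel's formula and \eqref{eq:LR} give
$\norm{(T_u-T'_u)E_{B(y,R)}}\le Ce^{Vu-R}$. Combining this with
Proposition~\ref{prop:growth}, \eqref{eq:LR} and the bound on $\wt E-E$,
we get
\[
\norm{T_{t_{j+1}-t_j}\Xi_j-\Xi_{j+1}}+\norm{T_{t-t_j}\Xi_j-\Theta_t^y}
\le Ce^{-cR_j}.
\]
Summation over $j$ shows that, for all $t,u\ge0$ and with constants
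independent of $\ell$,
\begin{equation}\label{eq:Theta}
\norm{T_t\wt E_{B(y,\ell)}-\Theta_t^y}\le Ce^{-c\ell},\qquad
\norm{T_u\Theta_t^y-\Theta^y_{t+u}}\le Ce^{-c(\ell+t)} .
\end{equation}

Take $\epsilon=1/20$. Choose $s$ by Lemma~\ref{lem:locate}, then $\ell$
large, and then $p$ by Lemma~\ref{lem:seed}. Put $t_*=s+1$, $T=T_{t_*}$,
$G_0=1$ and
\[
G_n=p\sum_y\Theta^y_{nt_*-s}\,\cu N_y,\qquad Z_n=TG_{n-1}-G_n
\qquad(n\ge1).
\]
Telescoping and then iterating, we obtain
\begin{equation}\label{eq:renewal}
T^n=G_n+\sum_{k=1}^nT^{n-k}Z_k=\sum_{u=0}^nG_{n-u}\cu Z_u,
\end{equation}
where $\cu Z_0=1$ and $\cu Z_u$ is the sum of all products
$Z_{k_1}\cdots Z_{k_j}$ with $k_1+\dots+k_j=u$. By
Lemma~\ref{lem:locate}(d),
\begin{equation}\label{eq:traces}
\tr Z_1\sigma=(1-p)\tr\sigma,\qquad\tr Z_n\sigma=0\quad(n\ge2).
\end{equation}

\begin{lem}\label{lem:Z}
If $\ell$ is large enough, then $\sum_n\norm{Z_n}\le1-p/2$ and
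$\norm{Z_n}\le Ce^{-cn}$. Consequently $\norm{\cu Z_u}\le Ce^{-cu}$.
\end{lem}

\begin{proof}
Write
\[
Z_1=\Big(T_1T_s-p\sum_y\Psi_y\cu M_y\Big)
+p\sum_y\big(\Psi_y\cu M_y-\Theta_1^y\cu N_y\big).
\]
By \eqref{eq:P} and Lemma~\ref{lem:locate}(b),
$P_{B(y,\ell)}\cu N_y=\wt E_{B(y,\ell)}\cu N_y$. By
Lemma~\ref{lem:seed}, Lemma~\ref{lem:locate}(c) and \eqref{eq:Theta}, the
last sum therefore maps each state to an operator of trace norm at most
$2\epsilon+Ce^{-c\ell}\le3\epsilon$. The first bracket is CP, so by
\eqref{eq:traces} its norm is at most $1-p+3p\epsilon$. Thus
$\norm{Z_1}\le1-p+9p\epsilon$. For $n\ge2$, \eqref{eq:Theta} gives
$\norm{Z_n}\le Cpe^{-c(\ell+n)}$, and these terms sum to at most
$p\epsilon$. Finally, $\sum_n\zeta^n\norm{Z_n}<1$ for some $\zeta>1$,
which bounds $\sum_u\zeta^u\norm{\cu Z_u}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}
We show that in both settings there is $c_0>0$ such that every state
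$\rho$ satisfies
\begin{equation}\label{eq:local}
\norm{(1-E_x)T_t\rho}_1\le Ce^{-c_0t}\tr W\rho,\qquad|x|\le c_0t .
\end{equation}
The theorem follows from setting (I) by letting $L\to\infty$ and using
\eqref{eq:union} and \eqref{eq:F}.

For self-adjoint $\sigma$, let $\norm\sigma_W$ be the infimum of
$\tr W(\sigma_++\sigma_-)$ over decompositions $\sigma=\sigma_+-\sigma_-$
with $\sigma_\pm\ge0$. By Lemma~\ref{lem:locate}(b), (d) and
\eqref{eq:W},
\begin{equation}\label{eq:NW}
\sum_y\tr\,(W+e^{|y|})\,\cu N_y\rho\le C\tr W\rho .
\end{equation}
Also $\tr W\wt E_{B(y,R)}\rho\le\tr(W+Ce^{|y|+CR})\rho$, and \eqref{eq:W}
holds for $T'_t$. Hence
\begin{equation}\label{eq:ThetaW}
\tr W\Theta_t^y\rho\le Ce^{Ct}\tr\,(W+e^{|y|})\rho .
\end{equation}
It follows that $G_n$ and $Z_n$ have norm at most $e^{Cn}$ with respect to
$\norm\cdot_W$. So does $\cu Z_n$, which is a sum of at most $2^n$
products.

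The last factor of $\Theta^y_{kt_*-s}$ erases a ball about $y$ of radius
at least $2c_1k$, for some $c_1>0$. Let $|x|\le c_1k$. Separating the
terms with $|y|\le c_1k$ from the others, we get
\[
\norm{(1-E_x)G_k\sigma}_1\le Ce^{-ck}\norm\sigma_1
+2e^{-c_1k}\sum_ye^{|y|}\norm{\cu N_y\sigma}_1
\le Ce^{-ck}\norm\sigma_W .
\]
Let $0<\eta<\frac12$ and $|x|\le c_1n/2$. In the last sum of
\eqref{eq:renewal}, use this bound for $u\le\eta n$ and Lemma~\ref{lem:Z}
for $u>\eta n$. The result is
\[
\norm{(1-E_x)T^n\rho}_1\le Ce^{-cn/2+C\eta n}\tr W\rho+Ce^{-c\eta n}.
\]
For small $\eta$ this is \eqref{eq:local} at the times $nt_*$. The other
times follow on replacing $\rho$ by $T_u\rho$ with $0\le u<t_*$. \qed

\section{The twisted evolution and the proof of Theorem \ref{thm:front}}

We work in setting (II), with a translation invariant Hamiltonian. All
states $\rho$ below satisfy $\tr e^{|X|}\rho<\infty$.

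\subsection{The leading pole}
The endpoint of an ideally growing ball does not remember the initial
state. More precisely, there are functions $g_n$ such that
\begin{equation}\label{eq:universal}
\tr e^{zX}G_n\sigma=g_n(z)\,p\sum_ye^{zy}\tr\cu N_y\sigma,
\qquad n\ge1,\quad|\Re z|\le1 .
\end{equation}
To see this, apply $\Theta_t^y$ to a state supported in the range of
$\chi_y$. Such a state is trivial to the right of $y+\ell$. After
$\Xi_0$, its marginal on $(y,\infty)$ is therefore a fixed state. Both
$T'_u$ and $\wt E_{B(y,R)}$ act autonomously on this marginal, the former
because the bond $\{y,y+1\}$ has been removed. The final erasure produces
a fixed state on a ball about $y$, independent of the rest and non-trivial
on that ball. So the law of $X-y$ depends only on $t$, which proves
\eqref{eq:universal}. By \eqref{eq:ThetaW}, $|g_n(z)|\le e^{Cn}$.

Let $\cu D_z\sigma=e^{zX/2}\sigma e^{zX/2}$. This is an isometry for
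imaginary $z$. By \eqref{eq:W}, \eqref{eq:universal} and
Lemma~\ref{lem:locate}(b), (d), $Z_n$ is the difference of two CP maps
that increase $\tr e^{\pm X}\rho$ by at most a factor $e^{Cn}$. Hence
$\norm{\cu D_zZ_n\cu D_{-z}}\le e^{Cn}$ for $\Re z=\pm1$. Apply the three
lines theorem to matrix elements between operators with bounded support in
$X$. It shows that $\cu D_zZ_n\cu D_{-z}$ is analytic for $|\Re z|<1$,
with
\[
\norm{\cu D_zZ_n\cu D_{-z}}\le\norm{Z_n}^{1-|\Re z|}e^{Cn|\Re z|}.
\]
By Lemma~\ref{lem:Z}, there is $\zeta_0>1$ such that
$\sum_n\zeta_0^n\norm{\cu D_zZ_n\cu D_{-z}}\le1-p/4$ for all small $z$.

For a state $\rho$, put $\xi=\sum_u\zeta^u\cu Z_u\rho$ and
\[
\phi_\rho(\zeta,z)=\tr e^{zX}\xi,\qquad
\psi_\rho(\zeta,z)=p\sum_ye^{zy}\tr\cu N_y\xi .
\]
Both are bounded by $C\norm{\cu D_z\xi}_1\le C\tr e^{(\Re z)X}\rho$, and
both are analytic for $|\zeta|<\zeta_0$ and small $z$. Let
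$g=\sum_{n\ge1}\zeta^ng_n(z)$. For small $\zeta$, \eqref{eq:renewal} and
\eqref{eq:universal} give
\begin{equation}\label{eq:gen}
\Phi_\rho:=\sum_{n\ge0}\zeta^n\tr e^{zX}T^n\rho=\phi_\rho+g\,\psi_\rho .
\end{equation}
Fix a reference state $\sigma$. Since
$\Phi_\sigma-\zeta\Phi_{T\sigma}=\tr e^{zX}\sigma$, we can solve for $g$:
\[
g=\frac{\tr e^{zX}\sigma-\phi_\sigma+\zeta\phi_{T\sigma}}
{\psi_\sigma-\zeta\psi_{T\sigma}} .
\]
At $z=0$, \eqref{eq:traces} gives $\phi_\rho=(1-(1-p)\zeta)^{-1}$ and
$\psi_\rho=p\phi_\rho$ for every state. The denominator is then
$p(1-\zeta)\phi_\sigma$, and $g=\zeta/(1-\zeta)$. Fix
$\zeta_1\in(1,\zeta_0)$. By Rouch\'e's theorem, for small $z$ the
denominator has exactly one zero $\zeta(z)$ in $|\zeta|\le\zeta_1$. This
zero is simple, analytic in $z$ and real for real $z$, and $\zeta(0)=1$.
Put $\Lambda(z)=-t_*^{-1}\log\zeta(z)$. Cauchy's formula applied to
\eqref{eq:gen} gives
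\begin{equation}\label{eq:pole}
\tr e^{zX}T^n\rho=\kappa(z)\,\psi_\rho(\zeta(z),z)\,e^{nt_*\Lambda(z)}
+O\big(\zeta_1^{-n}\tr e^{(\Re z)X}\rho\big),
\end{equation}
with $\kappa$ analytic and $\kappa(0)=1$. In particular, for small real
$z$ and all $t\ge0$,
\begin{equation}\label{eq:chernoff}
\tr e^{zX}T_t\rho\le Ce^{t\Lambda(z)}\tr e^{zX}\rho .
\end{equation}

Apply \eqref{eq:pole} to $\rho=\rho_u$ with $0\le u<t_*$. The prefactor is
analytic, bounded uniformly in $u$, and equal to $1$ at $z=0$. So on a
smaller disc and for large $t$, the function
$e^{-t\Lambda(z)}\tr e^{zX}\rho_t$ lies within $\frac12$ of $1$. Its
logarithm is bounded and analytic and vanishes at $0$. This proves
\eqref{eq:mgf}, and the choice $z=\im k/\sqrt t$ gives \eqref{eq:clt}.

\subsection{Positivity of $v_B$ and $D_B$}
By \eqref{eq:clt}, the law of $X/t$ in $\rho_t$ concentrates at $v_B$. For
$x=\lfloor c_0t\rfloor$, the probability that $X\ge x$ is at least
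$\tr n_x\rho_t$, which tends to $1-Q^{-1}$ by \eqref{eq:local}. Hence
$v_B\ge c_0>0$.

By \eqref{eq:mgf} and Cauchy's estimate, the variance of $X$ in $\rho_t$
is $2D_Bt+O(1)$. So $D_B\ge0$. If $D_B=0$, the variance is bounded, and
there is an integer $j\ge1$ such that
\begin{equation}\label{eq:contra}
|\tr e^{\im\pi X/j}\rho_t|\ge\tfrac12\qquad\text{for all large }t .
\end{equation}
Take $\ell$ large, and let $\cu M_y,\cu N_y$ be given by
Lemma~\ref{lem:locate} for the radius $\ell-j$. Both this family and the
shifted family $\cu M_{y-j},\cu N_{y-j}$ satisfy (a)--(d) for the radius
$\ell$. They give two decompositions \eqref{eq:renewal}, with maps
$G_n,Z_n$ and $G_n',Z_n'$, and with the same $p$ and $g_n$. By
\eqref{eq:universal},
\[
\tr e^{\im\pi X/j}(G_n+G_n')\sigma=0,\qquad n\ge1 .
\]
Let $m_n=\sup\{|\tr e^{\im\pi X/j}T^n\sigma|:\norm\sigma_1\le1\}$. This
sequence is non-increasing. Averaging the two decompositions gives
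\[
m_n\le\frac12\sum_{k=1}^n\big(\norm{Z_k}+\norm{Z_k'}\big)m_{n-k}.
\]
By Lemma~\ref{lem:Z}, $\lim m_n\le(1-p/2)\lim m_n$. So $m_n\to0$, which
contradicts \eqref{eq:contra}. Thus $D_B>0$.

\subsection{The profile of the correlator}
For $0\le x\le c_0t/2$, both terms in \eqref{eq:erf} tend uniformly to
$1$, by \eqref{eq:local} and because $v_B\ge c_0$. Suppose then that
$x>c_0t/2$. By \eqref{eq:F},
\begin{equation}\label{eq:sumr}
\cu C(x,t)-\tr1(X\ge x)\rho_t=\sum_{r\ge0}\tr F^{(r)}\rho_t,\qquad
F^{(r)}=(F_x-1)\Pi_{x+r}.
\end{equation}
We claim that
\begin{equation}\label{eq:behind}
|\tr F^{(r)}\rho_t|\le Ce^{-cr},\qquad1\le r\le v_Bt .
\end{equation}
Put $u=r/v_B$. Let $\Sigma_\pm=1(\pm(X-x)>c_0u/2)$ and
$\Sigma_0=1-\Sigma_+-\Sigma_-$, and write
\[
\rho_t=\sum_{i,j\in\{-,0,+\}}T_u\sigma_{ij},\qquad
\sigma_{ij}=\Sigma_i\rho_{t-u}\Sigma_j .
\]
Since $\Pi_{x+r}$ does not act on the site $x$, we have $E_xF^{(r)}=0$. By
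\eqref{eq:local}, translated to $x$,
\[
|\tr F^{(r)}T_u\sigma_{00}|\le Ce^{-c_0u}\tr e^{|X-x|}\sigma_{00}
\le Ce^{-c_0u/2}.
\]
Let $\mu_i=\tr\Pi_{x+r}T_u\sigma_{ii}\le1$. For $i=\pm$, apply
\eqref{eq:chernoff} with a small fixed $z$ of the opposite sign. This
gives
\[
\mu_\pm\le C\exp\big(u(\Lambda(z)-v_Bz-c_0|z|/2)\big)\le Ce^{-cu}.
\]
As $F^{(r)}=\Pi_{x+r}F^{(r)}\Pi_{x+r}$, the Cauchy--Schwarz inequality
gives $|\tr F^{(r)}T_u\sigma_{ij}|\le C\sqrt{\mu_i\mu_j}$. This bounds the
other eight terms and proves \eqref{eq:behind}.

The right side of \eqref{eq:sumr} is therefore bounded in modulus by
\[
C\tr1(x\le X\le x+t^{1/4})\rho_t+Ce^{-ct^{1/4}}
+C\tr1(X>x+v_Bt)\rho_t .
\]
By \eqref{eq:clt} and $D_B>0$, the distribution function of
$(X-v_Bt)/\sqrt t$ converges uniformly to that of a centered Gaussian of
variance $2D_B$. So the last display tends to zero uniformly in
$x>c_0t/2$, and $\tr1(X\ge x)\rho_t$ is uniformly close to the
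complementary error function in \eqref{eq:erf}. This completes the proof
of Theorem~\ref{thm:front}. \qed

\end{document}
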